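\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\p{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\MM{\mathfrak{M}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Fl{\mathrm{Fl}}
\def\Gr{\mathrm{Gr}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\RHom{\mathrm{RHom}}
\def\cHom{\mathcal{H}om}
\def\cEnd{\mathcal{E}nd}
\def\Sym{\mathrm{Sym}}
\def\Spec{\mathrm{Spec}}
\def\thick{\mathrm{thick}}
\newcommand{\wt}{\widetilde}

\title{Classification and Derived Categories of Quintic Del Pezzo Fibrations and Their Higher-Dimensional Analogues}
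\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every curvilinear cover $Z\to S$ of odd degree $n\geqslant 5$ a flat family $X(Z)\to S$ of Gorenstein Fano varieties of dimension $n-3$. The base $S$ is an arbitrary scheme. We prove that every flat proper family with the same kind of fibers comes from a unique cover. For noetherian $S$, we give a semiorthogonal decomposition of the derived category of $X(Z)$ into derived categories of relative Hilbert schemes of $Z$. When $n=5$, the families $X(Z)$ are exactly the fibrations in quintic del Pezzo surfaces with rational Gorenstein singularities. Thus the quintic cover found by Xie in the derived category of such a fibration is a complete invariant, and every curvilinear quintic cover occurs. As an application, a smooth quintic del Pezzo surface over a global field has a unique regular model with such fibers.
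\end{abstract}

\maketitle

\section{Introduction}
A \textit{quintic del Pezzo fibration} is a flat proper morphism $X\to S$ of finite presentation whose geometric fibers are quintic del Pezzo surfaces with rational Gorenstein singularities. Working over a field, Xie \cite{xie} constructed a semiorthogonal decomposition
\begin{equation}\label{xiesod}
D^b(X)=\langle D^b(S),D^b(S),D^b(\mathcal{Z})\rangle
\end{equation}
in which $\mathcal{Z}\to S$ is a finite flat cover of degree $5$. Decompositions of this kind were already known for Severi--Brauer schemes \cite{ber}, for fibrations in quadrics and their intersections \cite{kuzq}\cite{abb}, and for sextic del Pezzo fibrations \cite{kuz6}.

The decomposition (\ref{xiesod}) raises two questions. The first is how much of the fibration the cover remembers, and which covers occur. The second is whether the result is special to surfaces. The proofs in degrees $5$ and $6$ use the list of singular fibers and their minimal resolutions (see also \cite{kks}), or a sporadic case of Homological Projective Duality.

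In this paper we answer both questions by starting from the cover. A \textit{cover} of degree $n$ is a finite locally free morphism $Z\to S$ of rank $n$. It is \textit{curvilinear} if its geometric fibers embed into the affine line. To such a cover of odd degree $n=2r+1\geqslant 5$ we attach a moduli space $X(Z)\to S$ of modules over $\O_Z$ with a pencil of generators (Definition \ref{triple}). Its fibers are normal Gorenstein Fano varieties of dimension $n-3$. Where $Z$ is \'etale, they are forms of the quotient
\[\Sigma_n=(\p^1)^n/\!\!/\PGL_2.\]
For $n=5$ we obtain a classification.

\begin{thm}\label{main5}
Let $S$ be any scheme. Then $Z\mapsto X(Z)$ is an equivalence of groupoids
\[\{\text{curvilinear covers of $S$ of degree }5\}\ \overset{\simeq}{\longrightarrow}\ \{\text{quintic del Pezzo fibrations over }S\}.\]
On geometric fibers, a point of $Z$ of multiplicity $m\geqslant 2$ corresponds to a singular point of type $A_{m-1}$. In the setting of (\ref{xiesod}), one has $X\cong X(\mathcal{Z})$.
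\end{thm}

\begin{cor}\label{model}
Let $S$ be a connected Dedekind scheme whose closed points have perfect residue fields. Every smooth quintic del Pezzo surface over the function field of $S$ extends uniquely to a quintic del Pezzo fibration over $S$ with regular total space.
\end{cor}

Both the classification and the decomposition extend to all odd degrees. A \textit{fibration of type $\Sigma_n$} is a flat proper morphism of finite presentation, each of whose geometric fibers is isomorphic to $X(Z_0)$ for some curvilinear scheme $Z_0$ of length $n$.

\begin{thm}\label{mainclass}
Let $n\geqslant 5$ be odd and let $S$ be any scheme. Then $Z\mapsto X(Z)$ is an equivalence from the groupoid of curvilinear covers of $S$ of degree $n$ to the groupoid of fibrations of type $\Sigma_n$ over $S$. For a flat proper morphism of finite presentation, being of type $\Sigma_n$ is an open condition on the base.
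\end{thm}

Let $Z^{[a]}$ be the relative Hilbert scheme of subschemes of length $a$ of $Z\to S$. It is a cover of $S$ of degree $\binom{n}{a}$. Put
\begin{equation}\label{index}
I_n=\{(a,l)\in\Z^2\ |\ 0\leqslant a\leqslant n,\ l\geqslant 0,\ l\equiv a \bmod 2,\ l+\min(a,n-a)\leqslant r-1\}.
\end{equation}
We write $(a,l)\prec(b,m)$ if $a<b$, or if $a=b$ and $l>m$.

\begin{thm}\label{mainsod}
Let $X\to S$ be a fibration of type $\Sigma_n$ over a noetherian scheme and let $Z\to S$ be the corresponding cover. Then there is an $S$-linear semiorthogonal decomposition
\begin{equation}\label{sod}
D^b(X)=\big\langle D^b(Z^{[a]})\big\rangle_{(a,l)\in I_n},
\end{equation}
ordered by $\prec$ and compatible with noetherian base change. The kernels of the embeddings are the vector bundles (\ref{bundles}). Moreover, $X$ has a relative tilting bundle over $S$.
\end{thm}

Since $Z^{[0]}=Z^{[n]}=S$ and $Z^{[1]}\cong Z^{[n-1]}\cong Z$, the first two cases are
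\[
\begin{array}{ll}
n=5: & D^b(X)=\langle D^b(S),D^b(Z),D^b(S)\rangle,\\[2pt]
n=7: & D^b(X)=\langle D^b(S),D^b(S),D^b(Z),D^b(Z^{[2]}),D^b(Z),D^b(S)\rangle.
\end{array}
\]
The first line is a mutation of (\ref{xiesod}), now valid in mixed characteristic. For the most degenerate fiber, $Z=\Spec\,k[t]/(t^n)$, the components are the derived categories of the cohomology rings $H^*(\Gr(a,n),k)$.

The closest earlier results concern the \'etale case. Smooth quintic del Pezzo surfaces over a field correspond to \'etale quintic algebras, see Skorobogatov \cite{sko} and \cite[\S10]{ab}. For $\Sigma_n$ itself, (\ref{sod}) is the invariant exceptional collection of Castravet and Tevelev \cite{ct}. The index set (\ref{index}) is theirs, and so is the plan of using windows for semiorthogonality and Koszul complexes for fullness. Gorenstein quintic covers were related to $\Gr(2,5)$ by Casnati \cite{cas} and Bhargava \cite{bha}.

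Several tools also come from elsewhere. The determinant condition in the definition of $X(Z)$ is the one used for local models in \cite{pr}. Decompositions of Quot schemes of curves and the cohomology of their tautological bundles are studied in \cite{toda}\cite{mn}. The recovery of an algebra from the universal bundle on its moduli space is in the spirit of \cite{bbfr}.

Our method is to avoid the individual singular fibers. The universal family, over the space of monic polynomials, has a smooth total space, and it is a moduli space for the quiver with one arrow and one loop. Section \ref{preliminaries} prepares the facts we need about the loop, using the Grothendieck--Springer resolution. Section \ref{moduli} constructs $X(Z)$. Sections \ref{cohomology} and \ref{generation} prove semiorthogonality and fullness. In section \ref{fibrations}, we recover the cover from the fibration and prove Theorems \ref{mainclass} and \ref{mainsod}. Section \ref{quintic} treats $n=5$. We do not consider even $n$, for which strictly semistable points appear.

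\subsection*{Notations}
Throughout, $n=2r+1$ with $r\geqslant 2$, and $k$ is an algebraically closed field of any characteristic. A subscript $k$ indicates base change from $\Z$ to $k$. We write $D^b$ for the bounded derived category of coherent sheaves and $\thick(F)$ for the smallest triangulated subcategory that contains $F$ and is closed under direct summands. A representation and its associated vector bundle are denoted by the same letter.

\section{Preliminaries}\label{preliminaries}
\subsection{Curvilinear Covers}
Let $B=\Spec\,R_0$ be the affine space over $\Z$ of monic polynomials $p(t)$ of degree $n$, and let $Z_B=\Spec\,R_0[t]/(p)$. For $0\leqslant a\leqslant n$, let $R_a$ be the polynomial ring over $\Z$ in the coefficients of monic polynomials $q,q'$ of degrees $a$ and $n-a$. The relation $p=qq'$ makes $R_a$ a free $R_0$-module of rank $\binom{n}{a}$. One has $Z_B^{[a]}=\Spec\,R_a$. In particular, $Z_B=\Spec\,R_1$ is smooth over $\Z$.

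Let $g:Z\to S$ be a curvilinear cover of degree $n$ and put $\A=g_*\O_Z$. The elements $t$ for which $1,t,\dots,t^{n-1}$ is a basis form an open subscheme of the total space of $\A$, and it surjects onto $S$. Hence, \'etale locally on $S$, the cover is pulled back from $Z_B\to B$.

Let $T$ be an $S$-scheme. We call an $\A_T$-module $M$ \textit{balanced} if it is locally free of rank $n$ over $\O_T$ and
\[\det(u\,|\,M_{T'})=\det(u\,|\,\A_{T'})\]
for every $T'\to T$ and every section $u$ of $\A_{T'}$. When $\A=\O_S[t]/(p)$, a balanced module is the same as a vector bundle with an endomorphism $\tau$ of characteristic polynomial $p$. This follows from the Cayley--Hamilton theorem and the fact that $\det u(\tau)$ is the resultant of the characteristic polynomial of $\tau$ and $u$. So the stack of balanced modules for $Z_B\to B$ is $[\g/\GL_n]$, where $\g$ is the space of $n\times n$ matrices.

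\begin{lemma}\label{action}
For a balanced module $M$, the bundle $\Lambda^aM$ is canonically a module over $\O_{Z^{[a]}}$.
\end{lemma}
\begin{proof}
Let $\Gamma=(\A^{\otimes a})^{S_a}$. It is locally free and commutes with base change. If $N$ is an $\A_T$-module that is locally free over $\O_T$, then $\Gamma$ acts on $\Lambda^aN$, the image of the antisymmetrization operator on $N^{\otimes a}$. Taking for $N$ the structure sheaf of the universal subscheme gives a homomorphism $\Gamma\to\O_{Z^{[a]}}$. It is surjective, because the elementary symmetric tensors in $t$ map, up to sign, to the coefficients of $q$.

We claim that the kernel acts by zero on $\Lambda^aM$. It suffices to check the universal case $T=\g$, and there it suffices to check at the geometric generic point. At that point $Z$ is reduced, $M$ is a sum of $n$ lines, and $\Lambda^aM$ is a sum of lines indexed by the points of $Z^{[a]}$. The claim follows.
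\end{proof}

\subsection{Representations}\label{reps}
Let $V$ and $M$ be the standard representations of $\GL_2$ and $\GL_n$. For $l\geqslant0$ with $l\equiv a \bmod 2$, we say that a finite-dimensional representation of $\GL_{2,k}$ has \textit{type} $(a,l)$ if the center acts with weight $-a$ and the $\SL_2$-weights lie in $[-l,l]$. It is \textit{sharp} if in addition the weight $l$ has multiplicity one. Two sharp examples are
\[S_{a,l}=\Sym^l(V^*)\otimes(\det V)^{(l-a)/2},\qquad U_{a,l}=(V^*)^{\otimes l}\otimes(\det V)^{(l-a)/2}.\]
We use the following standard facts over $k$.

(R1) Modules with a good filtration have no higher cohomology, and they are closed under tensor products \cite[II.4.13, II.4.21]{jan}. For $\GL_2\times\GL_n$ they include the exterior powers of $V,V^*,M,M^*$. By the Cauchy filtration \cite{abw}, they also include $\Sym(V\otimes M^*)$ and $\Sym(M\otimes M^*)$.

(R2) The modules $S_{a,l}$ are induced from a Borel subgroup. Hence $\RHom_{\GL_2}(S_{a,m},S_{a,l})$ is $k$ for $m=l$ and $0$ for $m<l$ \cite[II.4]{jan}.

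(R3) (Strong linkage \cite[II.6.13]{jan}.) Let $\nu$ be a weight of $\GL_n$ and let $w$ be a Weyl group element with $w(\nu+\rho)$ dominant. If the simple module of highest weight $\mu$ is a composition factor of a cohomology group of the line bundle of weight $\nu$ on the flag variety, then $\mu+\rho\leqslant w(\nu+\rho)$.

\begin{lemma}\label{endo}
The map $R_{a,k}\to\RHom_{[\g_k/\GL_n]}(\Lambda^aM,\Lambda^aM)$ given by Lemma \ref{action} is an isomorphism.
\end{lemma}
\begin{proof}
The higher Ext groups vanish by (R1). The endomorphism algebra is a module of covariants, so it is finite and torsion free over $k[\g]^{\GL_n}=R_{0,k}$. The geometric generic fiber of $\g_k\to B_k$ is a single orbit whose stabilizer is a maximal torus. The weights of $\Lambda^aM$ are distinct, so the map is an isomorphism over the generic point of $B_k$. Therefore the endomorphism algebra is a subring of the fraction field of $R_{a,k}$, finite over $R_{a,k}$. Since $R_{a,k}$ is normal, the two rings are equal.
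\end{proof}

\subsection{The Grothendieck--Springer Resolution}
Let $\Fl$ be the variety of flags of quotients $M=Q_n\twoheadrightarrow\dots\twoheadrightarrow Q_0=0$ over $k$, with $\dim Q_i=i$. Put $L_i=\ker(Q_i\to Q_{i-1})$, and put $L_J=\bigotimes_{i\in J}L_i$ for $J\subset\{1,\dots,n\}$. Let $\wt{\g}\subset\g_k\times\Fl$ consist of the pairs in which the matrix preserves the flag, and let $\pi:\wt{\g}\to\g_k$ be the projection. The following lemma is a minuscule case of a principle familiar from coherent sheaves on the nilpotent cone \cite{bez}.

\begin{lemma}\label{springer}
If $|J|=a$, then $\thick(R\pi_*L_J)=\thick(\Lambda^aM)$ in $D^b([\g_k/\GL_n])$.
\end{lemma}
\begin{proof}
The subvariety $\wt{\g}$ is the zero locus of a regular section of the pull-back of $T_{\Fl}$. By the Koszul resolution, $R\pi_*L_J$ is an iterated extension of the complexes
\[\O_{\g}\otimes R\Gamma(\Fl,\Omega^j_{\Fl}\otimes L_J)[j].\]
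The bundle $\Omega^j_{\Fl}\otimes L_J$ is filtered by line bundles of weights $\nu=\chi-\sum_{\alpha\in\Phi}\alpha$, where $\chi$ is a weight of $\Lambda^aM$ and $\Phi$ is a set of positive roots. The Weyl group permutes the elements of the form $\rho-\sum_{\alpha\in\Phi}\alpha$. Hence $w(\nu+\rho)\leqslant\omega_a+\rho$ for all $w$, where $\omega_a$ is the highest weight of $\Lambda^aM$. No other dominant weight lies below $\omega_a$. By (R3), every composition factor of $H^*(\Fl,\Omega^j_{\Fl}\otimes L_J)$ is $\Lambda^aM$. This proves that $R\pi_*L_J\in\thick(\Lambda^aM)$.

By Lemma \ref{endo}, the category $\thick(\Lambda^aM)$ is $R_{0,k}$-linearly equivalent to the category of perfect complexes over the domain $R_{a,k}$. Let $C$ correspond to $R\pi_*L_J$. If the support of $C$ were a proper closed subset, a nonzero element of $R_{0,k}$ would act by zero on $C$, and hence on $R\pi_*L_J$. This is impossible because $R\pi_*L_J$ has rank $n!$. So $C$ has full support. By the Hopkins--Neeman theorem \cite{nee}, a perfect complex with full support generates all perfect complexes.
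\end{proof}

\section{The Moduli Space Associated with a Cover}\label{moduli}
Let $Z\to S$ be a curvilinear cover of degree $n$.

\begin{defn}\label{triple}
A \textit{stable triple} over an $S$-scheme $T$ consists of a rank $2$ vector bundle $V$, a balanced $\A_T$-module $M$ and an $\O_T$-linear map $\varphi:V\to M$, such that at every geometric point

(i) $\varphi(V)$ generates the module $M$;

(ii) the image of every line in $V$ generates a submodule of dimension at least $r+1$.

\noindent We denote by $X(Z)$ the functor of stable triples, up to isomorphism and up to tensoring $V$ and $M$ with the same line bundle.
\end{defn}

Scalars act on $\det M\otimes(\det V)^{-r}$ with weight $1$. So we can, and will, normalize triples by fixing an isomorphism $\det M\cong(\det V)^r$.

If $Z$ consists of $n$ reduced points over $k$, then $M$ is a sum of $n$ lines. Condition (i) says that $\varphi$ defines $n$ points of $\p(V)$, and (ii) says that at most $r$ of them coincide. Thus $X(Z)=\Sigma_n$.

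\begin{prop}\label{basic}
The functor $X(Z)$ is represented by a flat projective morphism $f:X(Z)\to S$ of finite presentation. Its geometric fibers are normal integral local complete intersections of dimension $n-3$. The line bundle
\begin{equation}\label{antican}
(\det M)^2\otimes(\det V)^{-n}\cong\det V^*
\end{equation}
is relatively ample and restricts to the anticanonical bundle on the fibers. The scheme $Y=X(Z_B)$ is smooth over $\Z$, and the morphism $Y\to[\g/\GL_n]$ given by $M$ is smooth.
\end{prop}
\begin{proof}
By \'etale descent of polarized schemes, it suffices to treat $Z_B\to B$. Consider the quiver with one arrow and a loop at its target. Its representations of dimension $(2,n)$ form the space
\[H=\Hom(V,M)\times\g,\qquad\text{with an action of } G=\GL_2\times\GL_n.\]
Conditions (i) and (ii) say that every nonzero proper subrepresentation $(V',M')$ satisfies $2\dim M'>n\dim V'$. This is King's stability for the character (\ref{antican}), and it agrees with semistability because $n$ is odd. By King's construction \cite{king}, which is valid over $\Z$ by \cite{ses}, the stable locus $H^s$ is a $G/\Gm$-torsor over a fine moduli space $Y$. The latter is projective over $\Spec\,\Z[H]^G=B$, with ample bundle (\ref{antican}).

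Both smoothness statements follow from the smoothness of $H^s\to\g$. The tangent bundle of $Y$ has class $[V^*\otimes M]-[V^*\otimes V]+[\O]$, whose determinant is (\ref{antican}).

The map $\g\to B$ is flat. Its geometric fibers are normal integral complete intersections of dimension $n^2-n$, in which the cyclic matrices form a dense orbit \cite[\S\S7--8]{jan2}. This gives the remaining claims, provided that the fibers of $Y\to B$ are nonempty. They are, because $M=k[t]/(p)$ with $V=\langle1,t\rangle$ is a stable triple.
\end{proof}

From now on, $(V,M,\varphi)$ denotes the universal triple on $X(Z)$. We define
\begin{equation}\label{bundles}
E_{a,l}=S_{a,l}\otimes\Lambda^aM,\qquad U=\bigoplus_{(a,l)\in I_n}U_{a,l}\otimes\Lambda^aM.
\end{equation}
The scalars $\Gm\subset G$ act trivially on these representations, so the bundles do not depend on the normalization. By Lemma \ref{action}, $E_{a,l}$ is a module over $\O_{Z^{[a]}}$. Since $r\geqslant2$, the set $I_n$ contains the indices of
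\begin{equation}\label{three}
E_{0,0}=\O,\qquad E_{n-1,0}\cong M^*,\qquad E_{n,1}\cong V^*.
\end{equation}

\section{Cohomology of Tautological Bundles}\label{cohomology}
Let $\MM=[H_k/G_k]$ be the stack of all representations of dimension $(2,n)$. Its stable locus is $Y_k\times B\Gm$. The next lemma is an instance of the quantization theorem \cite{tel}\cite{hl}. We give the argument because we need it in every characteristic.

\begin{lemma}\label{quant}
Let $N,N'$ be representations of $\GL_2$ of types $(a,l),(a',l')\in I_n$, and let
\[F=\cHom(N\otimes\Lambda^aM,\ N'\otimes\Lambda^{a'}M).\]
Then the restriction $R\Gamma(\MM,F)\to R\Gamma(Y_k,F)$ is an isomorphism.
\end{lemma}
\begin{proof}
\textit{The strata.} Let $\mathfrak{U}_j\subset\MM$ be the open substack where $V$ generates a submodule of dimension at least $j$. Let $\mathfrak{W}_j\subset\mathfrak{U}_n$ be the open substack where every line in $V$ does so. Then
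\[\MM=\mathfrak{U}_0\supset\dots\supset\mathfrak{U}_n=\mathfrak{W}_0\supset\dots\supset\mathfrak{W}_{r+1}=Y_k\times B\Gm.\]
Put $m=n-j$. The locus removed at each step consists of all extensions $0\to P'\to P\to P''\to0$ of one of the following two kinds.

(I) For $\mathfrak{U}_j\setminus\mathfrak{U}_{j+1}$ with $j<n$: the representation $P'$ has dimension $(2,j)$ and is generated at the first vertex, and $P''$ has dimension $(0,m)$.

(II) For $\mathfrak{W}_j\setminus\mathfrak{W}_{j+1}$ with $j\leqslant r$: the representations $P',P''$ have dimensions $(1,j),(1,m)$ and are both generated at the first vertex.

In each case $P'$ is the only subrepresentation of $P$ of its dimension. In case (II) this holds because two different ones would give $\dim M\leqslant 2r$. Also $\Hom(P',P'')=0$. In case (II) this holds because a nonzero map would be surjective, while $j<m$.

Let $\mathfrak{S}$ be the smooth stack of these extensions. Its map to $\mathfrak{U}_j$, respectively $\mathfrak{W}_j$, is a relative Grassmannian of subrepresentations, so it is proper. By the previous paragraph it is injective on geometric points and unramified. Hence it is a closed immersion, with normal bundle $\mathcal{N}=\Ext^1(P',P'')$. The Euler form of the quiver is
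\[\chi((v',m'),(v'',m''))=v'v''-v'm''.\]
So $\mathcal{N}$ has rank $c=2m$ in case (I) and $c=m-1$ in case (II).

\textit{A vanishing criterion.} We must show that $F$ has no cohomology with supports in $\mathfrak{S}$. Its only local cohomology sheaf has an exhaustive filtration with factors
\begin{equation}\label{local}
F|_{\mathfrak{S}}\otimes\det\mathcal{N}\otimes(\Sym^i\mathcal{N}^*)^*,\qquad i\geqslant0.
\end{equation}
Let $h$ be the map from $\mathfrak{S}$ to the stack of pairs $(P',P'')$. On the target, let $\Gm$ act with weight $0$ on $P'$ and weight $1$ on $P''$. Then $\mathcal{N}$ is pulled back from a bundle of weight $1$. The stack $\mathfrak{S}$ is the quotient of a vector bundle of weight $-1$ by another such bundle. Hence $Rh_*\O$ has only nonnegative weights.

The bundle $F|_{\mathfrak{S}}$ is filtered by pull-backs of the weight pieces of $F$. If all these weights are greater than $-c$, then the direct images of (\ref{local}) have only positive weights, and therefore no cohomology.

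\textit{The weights.} In case (I), the weights of $N\otimes\Lambda^aM$ lie in $[0,m]$. So the weights of $F$ are at least $-m>-c$.

In case (II), the weights of $N$ lie in $[-\frac{a+l}{2},-\frac{a-l}{2}]$. If $a\leqslant r$, we use that the weights of $\Lambda^aM$ lie in $[0,a]$ and that $a+l\leqslant r-1$. Then the weights of $N\otimes\Lambda^aM$ are within $\frac{r-1}{2}$ of $0$. If $a>r$, we use that the weights of $\Lambda^aM$ lie in $[m-(n-a),m]$ and that $n-a+l\leqslant r-1$. Then the weights of $N\otimes\Lambda^aM$ are within $\frac{r-1}{2}$ of $m-\frac n2>0$. The same applies to $N'\otimes\Lambda^{a'}M$. So the weights of $F$ are at least
\[-\left(m-\tfrac n2+r-1\right)=-\left(m-\tfrac32\right)>-c.\qedhere\]
\end{proof}

\begin{prop}\label{ext}
Let $Z\to S$ be a curvilinear cover of degree $n$ and let $f:X(Z)\to S$ be the projection.

(i) For $(a,l)\in I_n$, the map $\O_{Z^{[a]}}\to Rf_*\cEnd(E_{a,l})$ of complexes on $S$ is an isomorphism.

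(ii) For $(a,l)\prec(b,m)$ in $I_n$, one has $Rf_*\cHom(E_{b,m},E_{a,l})=0$.

(iii) One has $R^if_*\cEnd(U)=0$ for $i>0$.

(iv) The natural maps give $Rf_*\O=Rf_*\cEnd(V)=\O_S$ and $Rf_*\cEnd(M)=\A$. The complex $Rf_*\cHom(V,M)$ is the free $\A$-module generated by $\varphi$.
\end{prop}
\begin{proof}
All these complexes are perfect and commute with base change. So it suffices to treat $Y\to B$, and by Nakayama's lemma it suffices to treat $Y_k\to B_k$ for every $k$. By Lemma \ref{quant} and (\ref{three}), we may compute on $\MM$. For a representation $F$ of $G$, one has
\[R\Gamma(\MM,F)=R\Gamma\big(G,\ F\otimes\Sym(V\otimes M^*)\otimes k[\g]\big).\]
Now (iii) follows from (R1).

If the center of $\GL_n$ acts on $F$ with weight $d$, then only $\Sym^d(V\otimes M^*)$ contributes. This gives (ii) when $a<b$. When $a=b$, Lemma \ref{endo} gives
\[\RHom(E_{a,m},E_{a,l})=\RHom_{\GL_2}(S_{a,m},S_{a,l})\otimes_kR_{a,k}.\]
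So (i) and the rest of (ii) follow from (R2). The same calculation applies to $\O$, $\cEnd(V)$ and $\cEnd(M)$. For $F=V^*\otimes M$ one has $d=1$, and we obtain
\[\RHom_{\GL_2}(V,V)\otimes_k\RHom_{[\g_k/\GL_n]}(M,M)=R_{1,k}.\]
Here the element $1$ corresponds to $\varphi$.
\end{proof}

\section{Generation}\label{generation}
On $\Sigma_n$, every set of $r+1$ marked points gives a Koszul relation. On a degenerate fiber the marked points cannot be separated. We recover the relations on the Grothendieck--Springer resolution and bring them back with Lemma \ref{springer}.

\begin{prop}\label{gen}
Choose a sharp representation $N_{a,l}$ of type $(a,l)$ for each $(a,l)\in I_n$. Then the thick subcategory $\T$ generated by the bundles $N_{a,l}\otimes\Lambda^aM$ is $D^b(Y_k)$.
\end{prop}
\begin{proof}
Let $\pi:\wt{Y}\to Y_k$ be the pull-back of the Grothendieck--Springer resolution along the smooth map $Y_k\to[\g_k/\GL_n]$. By Lemma \ref{springer} and flat base change, for $F\in D^b(Y_k)$ one has
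\begin{equation}\label{transfer}
F\otimes R\pi_*L_J\in\T\quad\Longleftrightarrow\quad F\otimes\Lambda^{|J|}M\in\T.
\end{equation}

\textit{Step 1.} Consider all pairs $(a,l)$ with $0\leqslant a\leqslant n$, $l\geqslant0$ and $l\equiv a\bmod2$. Call such a pair \textit{good} if $N\otimes\Lambda^aM\in\T$ for every $N$ of type $(a,l)$. We show that all pairs are good, by induction on
\[s(a,l)=l+\min(a,n-a)\]
and, for fixed $s$, on $l$.

A sharp representation contains the simple module of highest weight $l$ exactly once. Its other composition factors have type $(a,l-2)$, and this pair has smaller $s$. So it suffices to find one sharp $N$ with $N\otimes\Lambda^aM\in\T$. If $s\leqslant r-1$, we take $N_{a,l}$. Assume from now on that $s=s(a,l)\geqslant r$.

On $\p(V)\times_{Y_k}\wt{Y}$, let $\O(-1)\subset V$ be the tautological line. The kernel of $M\to Q_{r+1}$ is a submodule of rank $r$. By stability, the composition $\O(-1)\to Q_{r+1}$ vanishes nowhere. Choose $K\subset\{r+2,\dots,n\}$ of size $b\leqslant r$ and an integer $y\equiv b\bmod2$. Twisting the Koszul complex, we obtain an exact complex with terms
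\[\O(y+j)\otimes(\det V)^{(y-b)/2}\otimes\Lambda^jQ_{r+1}\otimes L_K,\qquad 0\leqslant j\leqslant r+1.\]
The bundle $\Lambda^jQ_{r+1}\otimes L_K$ is filtered by line bundles $L_J$ with $|J|=b+j$. For $j=0$ and $j=r+1$, it is a single such line bundle. The cohomology of $\O(y+j)\otimes(\det V)^{(y-b)/2}$ on $\p^1$ vanishes if $y+j=-1$. Otherwise it is a shift of a sharp representation of type
\begin{equation}\label{types}
(b+j,\ |y+j+1|-1).
\end{equation}
Push the complex forward to $Y_k$ and apply (\ref{transfer}). We see that $(a,l)$ is good if it is the type of one end of the complex and all the other types that occur are good.

If $a\leqslant r$, take $b=a$ and $y=-l-2$. The term $j=0$ has type $(a,l)$. For $1\leqslant j\leqslant l$ the type is $(a+j,l-j)$, which has smaller second entry and
\[s(a+j,l-j)\leqslant(l-j)+(a+j)=s.\]
The term $j=l+1$ contributes zero. For $j\geqslant l+2$ the type is $(a+j,j-l-2)$, and
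\[s(a+j,j-l-2)\leqslant(j-l-2)+(n-a-j)=n-2-s\leqslant r-1.\]
All these types are good by induction.

If $a\geqslant r+1$, take $b=a-r-1$ and $y=l-r-1$, and write $j=r+1-i$. The term $i=0$ has type $(a,l)$. For $1\leqslant i\leqslant l$ the type is $(a-i,l-i)$, with $s(a-i,l-i)\leqslant l+n-a=s$. The term $i=l+1$ contributes zero. For $i\geqslant l+2$ the type is $(a-i,i-l-2)$, with $s(a-i,i-l-2)\leqslant a-l-2=n-2-s\leqslant r-1$. Again all these types are good. This completes the induction.

\textit{Step 2.} We claim that $D^b(\wt{Y})$ is generated by the bundles $N\otimes L_J$, where $N$ is a representation of $\GL_2$ of central weight $-|J|$.

Let $\wt{Q}$ parametrize chains of $k[t]$-modules $k[t]^2=\mathcal{K}_0\supset\mathcal{K}_1\supset\dots\supset\mathcal{K}_n$ with one-dimensional quotients $L_i=\mathcal{K}_{i-1}/\mathcal{K}_i$. If $t$ acts on $L_i$ by $x_i$, then $L_i$ is an arbitrary rank one quotient of the rank two bundle $\mathcal{K}_{i-1}/(t-x_i)\mathcal{K}_{i-1}$. So $\wt{Q}$ is a $\GL_2$-equivariant tower of $\p^1$-bundles over $\mathbb{A}^n$, with relative hyperplane bundles $L_i$. Setting $Q_i=\mathcal{K}_0/\mathcal{K}_i$ identifies $\wt{Y}$ with an open substack of $[\wt{Q}/\PGL_2]$.

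Every coherent sheaf on $\wt{Y}$ extends to this stack. By the projective bundle formula, it is built from objects $F_J\otimes L_J$, where $F_J$ is an equivariant coherent sheaf on $\mathbb{A}^n$ of central weight $-|J|$. The group acts trivially on $\mathbb{A}^n$. So the socle filtration of $F_J$ is finite, and its factors are sums of tensor products of simple representations with coherent sheaves on $\mathbb{A}^n$. These sheaves have finite free resolutions, which proves the claim.

\textit{Step 3.} By Steps 1 and 2 and (\ref{transfer}), the functor $R\pi_*$ takes $D^b(\wt{Y})$ into $\T$. So for every $F\in D^b(Y_k)$ we have $F\otimes R\pi_*\O=R\pi_*L\pi^*F\in\T$. Applying (\ref{transfer}) with $J=\emptyset$ gives $F\in\T$.
\end{proof}

\begin{cor}\label{gen2}
Let $f:X(Z)\to S$ be as in Proposition \ref{ext}, and let $E$ be $U$ or $\bigoplus_{I_n}E_{a,l}$. If $F$ is a complex with quasi-coherent cohomology and $Rf_*(E^*\otimes F)=0$, then $F=0$.
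\end{cor}
\begin{proof}
We may assume that $S$ is affine and $Z$ is pulled back from $Z_B$. Then $X(Z)\to Y$ is affine. Replacing $F$ by its direct image, we may assume that $S=B$. Proposition \ref{gen} gives $F\otimes^L_{\Z}k=0$ for every $k$. Hence $F=0$.
\end{proof}

\section{Fibrations of Type \texorpdfstring{$\Sigma_n$}{Sigma n}}\label{fibrations}
\subsection{Recovering the Cover}
We first show that every deformation of $X(Z)$ comes from a deformation of $Z$.

\begin{lemma}\label{lift}
Let $R$ be a complete noetherian local ring and let $\bar{R}$ be a nonzero artinian quotient. Let $X$ be flat and proper over $R$, with an isomorphism $X_{\bar{R}}\cong X(\bar{Z})$, where $\bar{Z}=\Spec\,\bar{R}[t]/(\bar{p})$ and $\bar p$ is monic of degree $n$. Then this isomorphism extends to $X\cong X(\Spec\,R[t]/(p))$ for some monic lift $p$ of $\bar{p}$.
\end{lemma}
\begin{proof}
By Proposition \ref{ext}(iv), the groups $\Ext^2(V,V)$ and $\Ext^2(M,M)$ vanish on the closed fiber. So $V$ and $M$ lift formally, and by Grothendieck's existence theorem they lift to $X$. By the same proposition, $H^0(X,\O)=R$, and the $R$-modules $\End(M)$ and $\Hom(V,M)$ are free of rank $n$ and commute with base change.

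Lift $\varphi$ to $X$, and lift the action of $t$ to an endomorphism $\tau$ of $M$. The characteristic polynomial $p$ of $\tau$ has coefficients in $H^0(X,\O)=R$, and it lifts $\bar{p}$. So $M$ is a balanced module for $Z=\Spec\,R[t]/(p)$. Stability is an open condition and $X$ is proper over $R$, so the triple is stable everywhere. It defines a morphism $X\to X(Z)$ of flat proper $R$-schemes. This morphism is an isomorphism on the closed fiber, hence an isomorphism.
\end{proof}

The next fact is known, see \cite{bm}. We include a short proof.

\begin{lemma}\label{aut}
If $\mathrm{char}(k)=0$, every automorphism of $\Sigma_n$ is induced by a permutation of the $n$ points.
\end{lemma}
\begin{proof}
The unstable locus in $(\p^1)^n$ has codimension $r\geqslant2$. So $\mathrm{Pic}(\Sigma_n)$ is the lattice of vectors in $\Z^n$ with even sum, and the sections of all line bundles form the ring of $\SL_2$-invariants of $n$ vectors. This ring is generated by the determinants $\delta_{ij}$, of degree $e_i+e_j$. These degrees are the primitive generators of the extremal rays of the effective cone, and each contains a single effective divisor $D_{ij}$.

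An automorphism $\gamma$ therefore permutes the $D_{ij}$. Two pairs of indices are disjoint exactly when the sum of their degrees has a second expression as such a sum. So $\gamma$ induces an automorphism of the line graph of the complete graph on $n$ vertices. For $n\geqslant5$, this comes from a permutation of the vertices. Hence we may assume that $\gamma$ preserves each $D_{ij}$. For a cross-ratio $u$, the map $\gamma$ then multiplies both $u$ and $1-u$ by constants, so it fixes $u$. The cross-ratios generate the function field, and thus $\gamma$ is the identity.
\end{proof}

\begin{prop}\label{torelli}
Let $Z_1,Z_2$ be curvilinear covers of degree $n$ of a scheme $S$. Every $S$-isomorphism $X(Z_1)\to X(Z_2)$ is induced by a unique $S$-isomorphism $Z_1\to Z_2$.
\end{prop}
\begin{proof}
Suppose that an automorphism $\sigma$ of $Z$ acts trivially on $X(Z)$. Then some automorphism of the bundle $M$ conjugates the action of $\A$ into its twist by $\sigma$. But $f_*\cEnd(M)=\A$ is commutative, so $\sigma$ is the identity. This proves uniqueness.

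Existence is now an \'etale local question, so it suffices to treat the universal case. Let $Z_1,Z_2$ be the two pull-backs of $Z_B$ to $B\times B$, and let
\[\mathcal{I}=\mathrm{Isom}_{B\times B}(X(Z_1),X(Z_2)).\]
It is a separated scheme, locally of finite type over $\Z$. Lemma \ref{lift}, applied to artinian rings $R$, is the infinitesimal lifting property for each of the two projections $\mathcal{I}\to B$. So both projections are smooth. It follows that $\mathcal{I}$ is regular. It also follows that $Z_{1,\mathcal{I}}$ and $Z_{2,\mathcal{I}}$ are smooth over $Z_B$, hence regular.

Let $\eta$ be a generic point of $\mathcal{I}$. Both projections send it to the generic point of $B$. So $\eta$ has characteristic $0$ and both covers are \'etale over it. By Lemma \ref{aut}, uniqueness and Galois descent, the universal isomorphism is induced at $\eta$ by an isomorphism $Z_{1,\eta}\cong Z_{2,\eta}$. Each $Z_{i,\mathcal{I}}$ is regular, finite and flat over $\mathcal{I}$, so it is the normalization of $\mathcal{I}$ in its generic fibers. Hence the isomorphism of covers extends over $\mathcal{I}$. The induced isomorphism of fibrations agrees with the universal one at the generic points of $\mathcal{I}$, and therefore everywhere.
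\end{proof}

\begin{proof}[Proof of Theorem \ref{mainclass}]
Full faithfulness is Proposition \ref{torelli}. Let $X\to S$ be flat, proper and of finite presentation, and suppose that a geometric fiber over $s\in S$ has the form $X(Z_0)$. We show that $X\cong X(Z)$ over a neighborhood of $s$. This gives openness. It also gives essential surjectivity, because the local covers glue by Proposition \ref{torelli}.

By noetherian approximation we may assume that $S$ is noetherian. Choose a flat local homomorphism $\O_{S,s}\to R$, where $R$ is a complete noetherian local ring whose residue field is that of the given geometric point \cite[$0_{\mathrm{III}}$, 10.3.1]{ega}. By Lemma \ref{lift}, one has $X_R\cong X(Z_R)$ for a curvilinear cover $Z_R$. By Proposition \ref{torelli}, the descent datum on $X_R$ comes from a descent datum on $Z_R$. So the cover and the isomorphism descend to $\O_{S,s}$, and they spread out to a neighborhood of $s$.
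\end{proof}

\subsection{The Semiorthogonal Decomposition}
\begin{proof}[Proof of Theorem \ref{mainsod}]
By Theorem \ref{mainclass}, we have $X=X(Z)$. Regard $E_{a,l}$ as a coherent sheaf on $X\times_SZ^{[a]}$. The corresponding Fourier--Mukai functor and its right adjoint are
\[\Phi_{a,l}(C)=C\otimes^L_{\O_{Z^{[a]}}}E_{a,l},\qquad \Psi_{a,l}(F)=Rf_*(E_{a,l}^*\otimes F).\]
When $S=B$, the kernel has finite Tor-dimension over $Z^{[a]}$, because $R_a$ is regular of finite dimension. The kernel and $Z_B^{[a]}$ are flat over $B$, so this property survives base change. Hence $\Phi_{a,l}$ preserves bounded coherent complexes. So does $\Psi_{a,l}$, because $f$ is projective and $E_{a,l}$ is locally free on $X$.

The projection formula gives
\[\Psi_{b,m}\Phi_{a,l}(C)=C\otimes^L_{\O_{Z^{[a]}}}Rf_*\cHom(E_{b,m},E_{a,l}).\]
By Proposition \ref{ext}(i)(ii), the functors $\Phi_{a,l}$ are fully faithful, and their images form a semiorthogonal sequence of right admissible $S$-linear subcategories. By Corollary \ref{gen2}, the right orthogonal of this sequence is zero. This proves (\ref{sod}). The kernels commute with base change by construction. Finally, $U$ is a relative tilting bundle by Proposition \ref{ext}(iii) and Corollary \ref{gen2}.
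\end{proof}

\section{Quintic Del Pezzo Fibrations}\label{quintic}
In this section $n=5$.

\subsection{The Fibers}
\begin{prop}\label{fibers}
Over $k$, the surfaces $X(Z)$ are exactly the quintic del Pezzo surfaces with rational Gorenstein singularities. The singular points of $X(Z)$ have types $A_{m-1}$, where $m$ runs through the multiplicities of the nonreduced points of $Z$.
\end{prop}
\begin{proof}
By Proposition \ref{basic}, $X(Z)$ is a normal Gorenstein surface with ample anticanonical bundle. It has degree $5$, since it lies in a flat family with the smooth quintic del Pezzo surface $\Sigma_5$. By \cite[Theorem 2.2]{hw}, such a surface either has rational singularities or is a cone over an elliptic curve. Cyclic modules are dense, so $X(Z)$ is dominated by an open subset of $\Hom(k^2,\O_Z)$. This excludes the cone.

Conversely, let $X$ be a quintic del Pezzo surface with rational Gorenstein singularities. We use the classical projection from a tangent plane. Let $W$ be the blow-up of the minimal resolution of $X$ at a point lying on no negative curve, and let $\Gamma$ be the exceptional curve. Then $W$ is a weak del Pezzo surface of degree $4$. Put $h=-K_W-\Gamma$, so that
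\[h^2=1,\qquad -K_W\cdot h=3,\qquad h\cdot\Gamma=2.\]
The Hodge index theorem has two consequences. A $(-1)$-curve other than $\Gamma$ has intersection number at most $1$ with $\Gamma$. A $(-2)$-curve meeting $\Gamma$ would come from a $(-1)$-curve through the chosen point, so there is none. Thus $h$ is nonnegative on all negative curves. It is effective by Riemann--Roch, hence nef.

On an anticanonical rational surface, a nef class of anticanonical degree at least $2$ is base-point free and has no higher cohomology \cite[Theorem III.1]{har}. So $h$ defines a birational morphism $\sigma:W\to\p^2$. Since $(h-\Gamma)\cdot h<0$, the image of $\Gamma$ is not a line, and it is therefore a smooth conic $C$. The map $\sigma$ is a composition of five blow-ups and $\Gamma^2=4-5$. Hence each center lies on the strict transform of $C$. The centers define a divisor $Z\subset C$ of degree $5$, and its ideal in $\p^2$ generates $\O_W(-e)$, where $e$ is the sum of the five total exceptional divisors. The $(-2)$-curves of $W$ are contracted by $\sigma$. They form one chain of length $m-1$ over each point of $Z$ of multiplicity $m$. The pull-back of $-K_X$ to $W$ is
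\begin{equation}\label{pull}
-K_W+\Gamma=(3h-e)+(2h-e)=5h-2e.
\end{equation}

We now construct a stable triple on $W$. Put $A=H^0(\O_Z)$, trivialize $\O_Z(1)$, and let
\[V=\ker\big(H^0(\O_{\p^2}(1))\otimes\O_W\to\O_W(h)\big).\]
Restriction of linear forms to $Z$ gives a map $V\to A\otimes\O_W$. Let $M$ be the $A$-submodule that it generates. It is the ideal of $W\times_{\p^2}Z\cong e$ in $W\times Z$, so there is an exact sequence
\[0\to M\to A\otimes\O_W\to\O_e\to0.\]
Thus $M$ is locally free of rank $5$, with determinant $\O_W(-e)$. It is balanced, because it agrees with $A\otimes\O_W$ on a dense open set.

Condition (i) of Definition \ref{triple} holds by construction. A nonzero linear form vanishes on a subscheme of $C$ of length $2$, so it generates an ideal of $A$ of dimension at least $3$. At a point $w\in W$, the submodule of $M_w$ generated by a form in $V_w$ surjects onto this ideal. So condition (ii) holds as well.

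We obtain a morphism $W\to X(Z)$. By (\ref{antican}), it pulls the anticanonical class back to $5h-2e$. By (\ref{pull}), it factors through a finite morphism $X\to X(Z)$ that preserves anticanonical classes. Both surfaces are normal of degree $5$, so this is an isomorphism. The description of the singularities holds for every $Z$, because $X(Z)$ determines $Z$ by Proposition \ref{torelli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
All but the last assertion follow from Theorem \ref{mainclass} and Proposition \ref{fibers}. It remains to show that $\mathcal{Z}\cong Z$ when $X=X(Z)$.

On a geometric fiber, let $D$ be a smooth anticanonical curve. By Proposition \ref{ext}(iv) and Serre duality, one has $H^1(\cEnd(V)\otimes\omega)=0$. So $V|_D$ is a simple bundle on an elliptic curve, hence stable. It follows that $V^*$ is stable. It has rank $2$, determinant $\omega^{-1}$ and $\chi(V,V)=1$. These invariants determine its Hilbert polynomial, and they are shared by the exceptional bundle $F$ of \cite[\S3]{xie}. By \cite[Theorem 4.5]{xie}, $F$ is the only semistable sheaf with this Hilbert polynomial. Thus $V^*\cong F$ on every geometric fiber.

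Therefore the first two components of (\ref{xiesod}) are those generated over $S$ by $E_{0,0}$ and $E_{5,1}$. The third is then the right mutation of $\Phi_{4,0}(D^b(Z))$ through the second. This gives an $S$-linear Fourier--Mukai equivalence $D^b(Z)\simeq D^b(\mathcal{Z})$. Taking Hochschild cohomology in degree zero, locally on $S$, we obtain $Z\cong\mathcal{Z}$.
\end{proof}

\subsection{Regular Models}
\begin{prop}\label{regular}
Let $S$ be a regular noetherian scheme whose closed points have perfect residue fields, and let $Z\to S$ be a curvilinear cover of degree $5$. Then $X(Z)$ is regular if and only if $Z$ is regular.
\end{prop}
\begin{proof}
After strict henselization, we may assume that $S$ is local with maximal ideal $\mathfrak{m}$ and residue field $k$, and that $Z$ is given by a monic polynomial $p$. Let $\bar{p}$ be its reduction. The cover is \'etale at the simple roots of $\bar{p}$. Let $\lambda$ be a lift of a multiple root $\bar{\lambda}$. Expanding $p$ at $\lambda$, we see that $Z$ is regular at $\bar{\lambda}$ if and only if
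\begin{equation}\label{reg}
p(\lambda)\notin\mathfrak{m}^2.
\end{equation}

Consider a stable triple over $k$, with matrix $\tau_0$. The scheme $X(Z)$ is regular at this point if and only if the scheme $\g_p\subset\g_S$ of matrices with characteristic polynomial $p$ is regular at $\tau_0$. Since $M$ has two generators, one has $M\cong k[t]/(\mu)\oplus k[t]/(d)$ with $d\,|\,\mu$ and $\mu d=\bar{p}$. If $\deg d=2$, then $d(\tau_0)M$ is one-dimensional. Some nonzero vector of $V$ is then killed by $d(\tau_0)$, which contradicts stability. So either $d=1$, or $d=t-\bar{\lambda}$ for a multiple root $\bar{\lambda}$. Every multiple root occurs in this way: take $V$ spanned by $(1,0)$ and $(t-\bar{\lambda},1)$.

The image of the differential of the characteristic polynomial at $\tau_0$ is spanned by the entries of the adjugate matrix of $t-\tau_0$. This matrix is
\[d(t)\,\frac{\mu(t)-\mu(\tau_0)}{t-\tau_0},\]
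so the image consists of the multiples of $d$ of degree less than $5$. If $d=1$, then $\g_p$ is smooth over $S$ at $\tau_0$.

If $d=t-\bar{\lambda}$, we take as equations of $\g_p$ the five coefficients of $\det(t-\tau)-p(t)$ in powers of $t-\lambda$. The four nonconstant coefficients have independent differentials along the closed fiber. The constant coefficient is $\det(\lambda-\tau)-p(\lambda)$. Since $\bar{\lambda}-\tau_0$ has corank $2$, it is congruent to $-p(\lambda)$ modulo the square of the maximal ideal of $\tau_0$. As $\g_p$ has codimension $5$, it is regular at $\tau_0$ if and only if (\ref{reg}) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{model}]
Let $K$ be the function field of $S$. By Theorem \ref{main5}, the surface is $X(Z_K)$ for a unique $Z_K$. By Proposition \ref{fibers}, $Z_K$ is \'etale over $K$. By Theorem \ref{main5} and Proposition \ref{regular}, the regular models correspond to the regular curvilinear covers of $S$ that extend $Z_K$. The only candidate is the normalization $Z$ of $S$ in $Z_K$. It is finite, flat and regular. Since the residue fields are perfect, its closed fibers are unions of schemes $\Spec\,k'[x]/(x^m)$ with $k'$ separable over the residue field. So $Z$ is curvilinear, and $X(Z)$ is the required model.
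\end{proof}

\begin{thebibliography}{99}
\bibitem{abw} K. Akin, D. Buchsbaum and J. Weyman, Schur functors and Schur complexes, \textit{Adv. Math.} 44 (1982).
\bibitem{ab} A. Auel and M. Bernardara, Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields, \textit{Proc. Lond. Math. Soc.} 117 (2018).
\bibitem{abb} A. Auel, M. Bernardara and M. Bolognesi, Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems, \textit{J. Math. Pures Appl.} 102 (2014).
\bibitem{bbfr} P. Belmans, A.-M. Brecan, H. Franzen and M. Reineke, Vector fields and admissible embeddings for quiver moduli, preprint (2023).
\bibitem{ber} M. Bernardara, A semiorthogonal decomposition for Brauer--Severi schemes, \textit{Math. Nachr.} 282 (2009).
\bibitem{bez} R. Bezrukavnikov, Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone, \textit{Represent. Theory} 7 (2003).
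\bibitem{bha} M. Bhargava, Higher composition laws IV: The parametrization of quintic rings, \textit{Ann. of Math.} 167 (2008).
\bibitem{bm} M. Bolognesi and A. Massarenti, Birational geometry of moduli spaces of configurations of points on the line, \textit{Algebra Number Theory} 15 (2021).
\bibitem{cas} G. Casnati, Covers of algebraic varieties II. Covers of degree 5 and construction of surfaces, \textit{J. Algebraic Geom.} 5 (1996).
\bibitem{ct} A.-M. Castravet and J. Tevelev, Derived category of moduli of pointed curves II, arXiv:2002.02889.
\bibitem{ega} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, \textit{Publ. Math. IH\'ES} 11 (1961).
\bibitem{hl} D. Halpern-Leistner, The derived category of a GIT quotient, \textit{J. Amer. Math. Soc.} 28 (2015).
\bibitem{har} B. Harbourne, Anticanonical rational surfaces, \textit{Trans. Amer. Math. Soc.} 349 (1997).
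\bibitem{hw} F. Hidaka and K. Watanabe, Normal Gorenstein surfaces with ample anti-canonical divisor, \textit{Tokyo J. Math.} 4 (1981).
\bibitem{jan} J. C. Jantzen, \textit{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem{jan2} J. C. Jantzen, Nilpotent orbits in representation theory, in \textit{Lie theory}, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem{kks} J. Karmazyn, A. Kuznetsov and E. Shinder, Derived categories of singular surfaces, \textit{J. Eur. Math. Soc.} 24 (2022).
\bibitem{king} A. King, Moduli of representations of finite-dimensional algebras, \textit{Quart. J. Math. Oxford} 45 (1994).
\bibitem{kuzq} A. Kuznetsov, Derived categories of quadric fibrations and intersections of quadrics, \textit{Adv. Math.} 218 (2008).
\bibitem{kuz6} A. Kuznetsov, Derived categories of families of sextic del Pezzo surfaces, arXiv:1708.00522.
\bibitem{mn} A. Marian and A. Negu\c{t}, Derived categories of Quot schemes on smooth curves and tautological bundles, preprint (2024).
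\bibitem{nee} A. Neeman, The chromatic tower for $D(R)$, \textit{Topology} 31 (1992).
\bibitem{pr} G. Pappas and M. Rapoport, Local models in the ramified case I. The EL-case, \textit{J. Algebraic Geom.} 12 (2003).
\bibitem{ses} C. S. Seshadri, Geometric reductivity over arbitrary base, \textit{Adv. Math.} 26 (1977).
\bibitem{sko} A. Skorobogatov, On a theorem of Enriques--Swinnerton-Dyer, \textit{Ann. Fac. Sci. Toulouse Math.} 2 (1993).
\bibitem{tel} C. Teleman, The quantization conjecture revisited, \textit{Ann. of Math.} 152 (2000).
\bibitem{toda} Y. Toda, Derived categories of Quot schemes of zero-dimensional quotients on curves, preprint (2022).
\bibitem{xie} F. Xie, Derived categories of quintic del Pezzo fibrations, arXiv:1910.09238.
\end{thebibliography}
\end{document}
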